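# Generic Artinian Gorenstein algebras of odd socle degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a polynomial ring in $d$ variables over a field of characteristic zero. El Khoury and Kustin built one complex which specializes to the minimal resolution of every compressed Gorenstein quotient of $P$ of socle degree $2n-2$. We treat socle degree $2n-1$, where the generic Betti numbers are the subject of a conjecture of Boij.

For even $d$, we prove the conjecture if $n\ge 500$, or if $n\ge4$ and $d>6000$, or if $n>\binom{d-1}2$. Only finitely many pairs $(n,d)$ with $d$ even and $n\neq3$ remain. For odd $d$, the same hypotheses give every Betti number except the middle pair, where the conjecture is known to have exceptions. For all $n\ge3$ and all $d$, we obtain every Betti number outside a window of bounded width. The minimal resolution is written directly in terms of the Macaulay inverse system.

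### Table of Contents

0. Introduction.
1. Terminology, notation, and preliminary results.
2. The Gaussian estimate.
3. The elliptic examples.
4. The main theorem.
5. The minimal resolution.

## Section 0. Introduction.

Let $d\ge2$ and $n\ge 2$ be integers, $\Bbbk$ be a field of characteristic zero, and $P=\Bbbk[x_1,\dots,x_d]$. We study the minimal resolution of $P/\operatorname{ann}\Phi$, where $\Phi$ is a general Macaulay inverse system of degree $2n-1$.

In degree $2n-2$, this resolution is given by the main theorem of El Khoury and Kustin [EK1, Thm. 6.15]; it is made more explicit in [EK2, EK3]. They map one Buchsbaum–Eisenbud complex to the dual of another. Every vertical map is then surjective, so one knows exactly what cancels from the mapping cone.

In degree $2n-1$ there is a similar map of complexes, with vertical maps
$$v_p\colon L_p\to K_p\qquad(0\le p\le d-1)$$
which are linear in $\Phi$. Put $N=d-1$ and $r=N-p$. Then $K_p\cong L_r^*$, the map $v_r$ is the transpose of $v_p$ up to sign, and
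$$\rho_p:=\dim L_p=\frac n{n+p}\binom Np\binom{N+n}n .$$
Now the source is smaller than the target whenever $p>r$, and the cancellation is no longer automatic.

**Project 0.1.** Find the generic minimal resolution in odd socle degree. (This is proposed in the introduction to [EK2].)

**Question 0.2.** Does $v_p$ have maximal rank when $\Phi$ is general?

Miller and Rahmati [MR] extended the mapping cone construction to compressed algebras and gave a procedure for making it minimal. What is missing from Project 0.1 is therefore the answer to Question 0.2. For $d\ge4$, a positive answer is the Gorenstein case of Boij's conjecture [Bo, Conj. 3.13]. The maps $v_p$ are also Young flattenings in the sense of [LO]. The following results are known.

- For $n=2$ the answer is yes, by Voisin's theorem on general canonical curves [V1, V2].
- Migliore and Miró-Roig [MM, Prop. 3.13] answer yes for $d=4$, and for each even $d$ once $n$ is sufficiently large in terms of $d$. They use the asymptotic minimal resolution theorem for points [HS], and they give no explicit bound on $n$. A partial statement for odd $d$ is [MM, Rem. 3.14].
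- Boij, De Negri, De Stefani, and Rossi [BDDR, Thm. B] prove that $v_1$ is surjective for all $n$ and all $d\ge4$.
- The answer can be no when $p=r$; see [K, Cor. 5.6 and Rem. 5.7] and Observation 1.3.

As far as we know, for fixed $n\ge3$ and large $d$, only the ranks of $v_0$, $v_1$, and their transposes had been determined.

**Theorem 0.3.** *Let $p>r\ge0$ with $p+r=d-1$, and let $\Phi$ be general of degree $2n-1$. Then $v_p$ is injective and $v_r$ is surjective in each of the following cases:*

(a) $n\ge500$;

(b) $n\ge4$ *and* $d>6000$;

(c) $n\ge3$ *and* $p-r\ge33$;

(d) $n(p-r)>r(d-1)$.

The constants have not been optimized; Theorem 2.5 gives a more precise criterion. To describe the resolution, set
$$b_p=|\rho_p-\rho_r|=\frac{n\,|p-r|}{(n+p)(n+r)}\binom Np\binom{N+n}n .$$

**Theorem 0.4.** *Assume that $n\ge500$, or that $n\ge4$ and $d>6000$, or that $n>\binom{d-1}2$. For general $\Phi$, the complex of Definition 5.1 specializes to the minimal resolution $\mathbb F$ of $P/\operatorname{ann}\Phi$. One has $F_0=P$ and $F_d=P(-2n-d+1)$. For $1\le i\le d-1$, the summands of $F_i$ are*
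$$P(-n-i+1)^{b_{i-1}}\ \text{ if } i\le d/2,\qquad\text{and}\qquad P(-n-i)^{b_i}\ \text{ if } i\ge d/2 .$$
*If $d$ is even, there are no other summands. If $d=2k+1$, then each of $F_k$ and $F_{k+1}$ has one more summand $P(-n-k)^c$, where $c$ is the corank of $v_k$.*

We do not answer Question 0.2 completely. We do not compute the middle corank $c$. For $p>r$, the cases that remain all have $p-r\le32$, and they have either $n=3$, or else $4\le n<500$ and $d\le6000$.

The proof has two parts. In Section 2 we give $\Phi$ Gaussian coefficients and expand the orthogonal projection onto $\ker v_p$ in Hermite polynomials. When $p>r$, the norms of the terms must grow for a long time. The projection is bounded, and this forces it to be zero. The motivation is the lower bound of Haagerup and Thorbjørnsen [HT] for rectangular Gaussian matrices with operator coefficients. Hermite polynomials and creation operators are used to bound norms of Gaussian matrices in [BKNPW]. We need no result from either paper.

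The Gaussian estimate fails when $n$ is exponentially large in $d$. Section 3 covers that range with a union of two determinantal varieties which meet along a secant variety of an elliptic curve. For $n=2$, this is the degenerate K3 surface of [CLM]. The two ranges are combined in Section 4, and Theorem 0.4 is proved in Section 5.

## Section 1. Terminology, notation, and preliminary results.

**Data 1.1.** Let $U$ be the vector space with basis $x_1,\dots,x_d$. Put $S_j=\operatorname{Sym}_jU$, $D_j=S_j^*$, and $J=(x_1,\dots,x_d)$. The ring $P$ acts on $\bigoplus D_j$ by contraction. Let $\iota_i$ be contraction by $x_i^*$ on $\bigwedge U$, and identify $\bigwedge^dU$ with $\Bbbk$. Throughout, $N=d-1=p+r$.

The formula $\sum_i\iota_i\otimes x_i$ defines an operator $\kappa$ on $\bigwedge U\otimes P$ and an operator $\eta$ on $\bigwedge U\otimes\bigoplus D_j$. For $0\le p\le N$, let
$$L_p=\ker\kappa\cap\big({\textstyle\bigwedge^p}U\otimes S_n\big),\qquad K_p=\ker\eta\cap\big({\textstyle\bigwedge^p}U\otimes D_{n-1}\big),$$
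both placed in degree $n+p$. Let $L_{-1}=\Bbbk$ in degree $0$ and $K_d=\bigwedge^dU$ in degree $2n+d-1$. All other $L_p$ and $K_p$ are zero.

We use the following facts from [BE] and [EK1, §2].

- For $0\le p\le N$, $L_p=\kappa(\bigwedge^{p+1}U\otimes S_{n-1})$ is the Schur module of a hook. It is irreducible of dimension $\rho_p$.
- The modules $P\otimes L_\bullet$ form a minimal resolution $(\mathbb L,h)$ of $P/J^n$. Here $h=\sum x_i\otimes\iota_i$, except that on $L_0=S_n$ it is the inclusion into $P$.
- The modules $P\otimes K_\bullet$ form a minimal resolution $(\mathbb K,h')$ of $D_{\le n-1}\cong\operatorname{Ext}^d_P(P/J^n,P)$, augmented by contraction. Here $h'=\sum x_i\otimes\iota_i$, except that $h'(\omega)=\sum_M M\otimes\eta(\omega\otimes M^*)$ for $\omega\in K_d$, where $M$ runs over the monomials of degree $n$.
- The rule $(\omega\otimes w,\ \kappa(\omega'\otimes u'))\mapsto w(u')\,\omega\wedge\omega'$ induces a perfect pairing $K_p\times L_r\to\Bbbk$.

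**Definition 1.2.** For $\Phi\in D_{2n-1}$, let $v_p\colon L_p\to K_p$ be induced by the map $S_n\to D_{n-1}$, $u\mapsto u\Phi$. Put $v_{-1}=0$ and $v_d=0$. Define a bilinear form on $(\bigwedge^{p+1}U\otimes S_{n-1})\times(\bigwedge^{r+1}U\otimes S_{n-1})$ by
$$\mathcal B_\Phi(\omega\otimes u,\ \omega'\otimes u')=\sum_i\Phi(x_iuu')\;\iota_i\omega\wedge\omega' .$$

**Observation 1.3.** *The form $\mathcal B_\Phi$ factors through $\kappa\times\kappa$, and the resulting form on $L_p\times L_r$ represents $v_p$. The map $v_r$ is the transpose of $\pm v_p$. If $p=r$ is odd, then $v_p$ is alternating; so it is singular when $\rho_p$ is odd.*

*Proof.* The pairing of $v_p\kappa\alpha$ with $\kappa\alpha'$ is $\mathcal B_\Phi(\alpha,\alpha')$. For the other assertions, apply $\iota_i$ to the equation $\omega\wedge\omega'=0$ in $\bigwedge^{d+1}U$. ∎

The matrix of $v_p$ is defined over $\mathbb Q$. Hence its generic rank does not depend on $\Bbbk$, and one $\Phi$ with $v_p$ injective shows that $v_p$ is generically injective.

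The next statement is the mapping cone construction of [EK1] and [MR].

**Observation 1.4.** *Let $T$ be a $\Bbbk$-algebra, $R=T\otimes P$, and $\Phi\in T\otimes D_{2n-1}$. Assume that $v_0$ is surjective. Then $R/\operatorname{ann}\Phi$ is a free $T$-module, and it is resolved over $R$ by the complex $\mathbb G$ with*
$$G_i=R\otimes(L_{i-1}\oplus K_i),\qquad \partial(\ell,w)=(h\ell,\ v\ell-h'w).$$
*If $T=\Bbbk$, then $\operatorname{Tor}^P_i(P/\operatorname{ann}\Phi,\Bbbk)=\ker v_{i-1}\oplus\operatorname{coker}v_i$.*

*Proof.* A form of degree less than $n$ which kills $\Phi$ also kills $\operatorname{im}v_0=T\otimes D_{n-1}$, and so it is zero. Thus $u\mapsto u\Phi$ is a surjection $J^nR\to T\otimes D_{\le n-1}$ with kernel $\operatorname{ann}\Phi$. This proves freeness over $T$.

The maps $v_p$ commute with $h$ and $h'$ and lift this surjection. Hence the only homology of the cone $\mathbb G$ is
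$$H_0(\mathbb G)=\frac{R\oplus (T\otimes D_{\le n-1})}{\{(u,u\Phi)\mid u\in J^nR\}}\cong R/\operatorname{ann}\Phi .$$
The last assertion holds because $h$ and $h'$ vanish modulo $J$. ∎

## Section 2. The Gaussian estimate.

**Data 2.1.** Take $\Bbbk=\mathbb C$. Inner products are linear in the first variable. Declare the $x_i$, and their ordered wedge products, to be orthonormal. View $S_j$ as the symmetric tensors in $U^{\otimes j}$, so that multiplication is tensor product followed by orthogonal projection.

Let $H_p$ be the orthogonal complement of $\ker\kappa$ in $\bigwedge^{p+1}U\otimes S_{n-1}$. It is isomorphic to $L_p$, so it is irreducible under the unitary group of $U$. Choose an orthonormal basis $\{s_\mu\}$ of $S_{2n-1}$, and put $g_\mu=\Phi(s_\mu)$. In orthonormal bases of $H_p$ and $H_r$, the form $\mathcal B_\Phi$ is a $\rho_r\times\rho_p$ matrix
$$B=\sum_\mu g_\mu B_\mu ,$$
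which has the same rank as $v_p$. Matrices carry the Hilbert–Schmidt norm unless we say otherwise.

Give the $g_\mu$ the standard complex Gaussian measure. Let $\mathcal F_j\subset L^2$ be the space of homogeneous polynomials of degree $j$ in the $g_\mu$. Finally, put
$$\Lambda=\frac{\dim S_{2n-1}}{n\dim S_n},\qquad \tau_j=2j+\frac{d^2}{4(2n-1)} .$$

In the next three lemmas we do not assume that $p>r$.

**Lemma 2.2.** *If $\alpha\in H_p$, then $\sum_\mu\|B_\mu\alpha\|^2=(n+p)\Lambda\|\alpha\|^2$.*

*Proof.* The left side is an invariant Hermitian form on $H_p$. By Schur's lemma it equals $\gamma\|\alpha\|^2$, where $\gamma\rho_p=\sum_\mu\|B_\mu\|^2$.

In the same way, $\Phi\mapsto\|B\|^2$ is a multiple of $\|\Phi\|^2$. Evaluate it at the unit vector $\Phi=\langle\,\cdot\,,x_1^{2n-1}\rangle$. There $\mathcal B_\Phi$ is $\langle u,x_1^{n-1}\rangle\langle u',x_1^{n-1}\rangle\,\iota_1\omega\wedge\omega'$, and so $\|B\|^2=\binom Np$. Therefore $\gamma=\binom Np\dim S_{2n-1}/\rho_p=(n+p)\Lambda$. ∎

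Let $E_{ai}\in\mathfrak{gl}(U)$ send $x_i$ to $x_a$ and the other basis vectors to zero. It acts on $\bigwedge U$ as $x_a\wedge\iota_i$. On $\bigwedge^qU\otimes U^{\otimes s}$, define the self-adjoint operator $Y_t=\sum_{a,i}E_{ai}\otimes E_{ia}$, where the second factor acts in slot $t$ only.

**Lemma 2.3.** *The eigenvalues of $Y_t$ lie in $\{1,-q\}$, and $\sum_{t=1}^sY_t\ge-q(d-q)$.*

*Proof.* The Casimir element $\sum E_{ai}E_{ia}$ acts on the module $U_\lambda$ of highest weight $\lambda$ by the scalar $C(\lambda)=\sum_i\lambda_i(\lambda_i+d+1-2i)$. Let $U_\lambda$ be a summand of $U^{\otimes s}$. By Pieri's rule, the summands of $\bigwedge^qU\otimes U_\lambda$ are indexed by the $q$-element sets $A\subseteq\{1,\dots,d\}$ for which $\lambda+1_A$ is a partition. On such a summand, $\sum_tY_t$ acts by
$$\tfrac12\big[C(\lambda+1_A)-C(\lambda)-C(1^q)\big]=\sum_{i\in A}(\lambda_i-i)+\sum_{i=1}^qi\ \ge\ -q(d-q).$$
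When $s=1$, the set $A$ is $\{1,\dots,q\}$ or $\{2,\dots,q+1\}$. These give $1$ and $-q$. ∎

**Lemma 2.4.** *If $f\in H_p\otimes\mathcal F_j$, then*
$$\big|\,\|Bf\|^2-(n+p)\Lambda\|f\|^2\,\big|\le\tau_j\|f\|^2 .$$

*Proof.* On polynomials in the $g_\mu$, the adjoint of multiplication by $g_\mu$ is $\partial_\mu=\partial/\partial g_\mu$. Therefore
$$\|Bf\|^2=\sum_\mu\|B_\mu f\|^2+\Theta(f,f),\qquad\text{where}\quad\Theta(f,f')=\sum_{\mu,\nu}\langle B_\mu\partial_\nu f,\ B_\nu\partial_\mu f'\rangle .$$
Lemma 2.2 evaluates the first sum. It remains to bound $\Theta(f,f)$ when $j\ge1$.

Identify $\mathcal F_j$ isometrically with the symmetric tensors in $S_{2n-1}^{\otimes j}$, so that $\Phi(w)^j/\sqrt{j!}$ corresponds to $w^{\otimes j}$. Then $\partial_\mu$ is $\sqrt j$ times contraction of the first factor with $s_\mu$. With $q=p+1$, we now have
$$f\in{\textstyle\bigwedge^q}U\otimes U^{\otimes(n-1)}\otimes U^{\otimes j(2n-1)} .$$
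Number the slots of the last factor, and use them to define the $Y_t$. Let $\Xi$ exchange the middle factor with slots $2,\dots,n$. We claim that
$$\Theta(f,f')=j\,\langle Y_1\Xi f,\ f'\rangle.\tag{2.4.1}$$

The last $j-1$ copies of $S_{2n-1}$ are simply paired with one another on both sides, so we may take $j=1$. Since $\mathcal B_\Phi$ vanishes on $H_p^\perp$ and on $H_r^\perp$, we may compute in the full tensor products. Take $f=\omega\otimes u\otimes w$ and $f'=\omega'\otimes u'\otimes w'$, and let $y$ run over an orthonormal basis of $S_{n-1}$. Definition 1.2 gives
$$\Theta(f,f')=\sum_{i,a,y}\langle\iota_i\omega,\iota_a\omega'\rangle\ \langle x_i\otimes u\otimes y,\ w'\rangle\ \langle w,\ x_a\otimes u'\otimes y\rangle .$$
The symmetrizations have been dropped because $w$ and $w'$ are symmetric. Expand $w$ into terms $x_a\otimes w_1\otimes w_2$ and $w'$ into terms $x_i\otimes w_1'\otimes w_2'$ in $U\otimes S_{n-1}\otimes S_{n-1}$. Each pair of terms contributes
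$$\langle x_a\wedge\iota_i\omega,\omega'\rangle\,\langle w_1,u'\rangle\,\langle u,w_1'\rangle\,\langle w_2,w_2'\rangle .$$
This is also its contribution to $\langle Y_1\Xi f,f'\rangle$, which proves (2.4.1).

The self-adjoint involution $\Xi$ commutes with $Y_1$. By Lemma 2.3,
$$\pm Y_1\Xi\le|Y_1|\le2-Y_1 .$$
The symmetries of $f$ permute the $j(2n-1)$ slots transitively, so $\langle Y_tf,f\rangle$ does not depend on $t$. A second use of Lemma 2.3 yields
$$|\Theta(f,f)|\le2j\|f\|^2-\frac1{2n-1}\sum_t\langle Y_tf,f\rangle\le\Big(2j+\frac{q(d-q)}{2n-1}\Big)\|f\|^2\le\tau_j\|f\|^2 .\qquad∎$$

**Theorem 2.5.** *Let $e=p-r>0$. If*
$$\Lambda e^2>\frac{e\,d^2}{2n-1}+8(n+p)\log\rho_p,\tag{2.5.1}$$
*then $v_p$ is injective for general $\Phi$.*

*Proof.* We first recall the complex Hermite decomposition of $L^2$. On polynomials in $g$ and $\bar g$, the operators $a_\mu=\partial/\partial g_\mu$ and $\bar a_\mu=\partial/\partial\bar g_\mu$ have adjoints $a_\mu^*=g_\mu-\bar a_\mu$ and $\bar a_\mu^*=\bar g_\mu-a_\mu$. Let $\mathcal H_{i,j}$ be spanned by the functions obtained from $1$ by applying $i$ of the $a_\mu^*$ and $j$ of the $\bar a_\mu^*$. Then $L^2$ is the orthogonal sum of the $\mathcal H_{i,j}$, and $\mathcal H_{i,j}\cong\mathcal F_i\otimes\mathcal F_j$ isometrically. The operators $a_\mu^*$ and $a_\mu$ act on the first factor as $g_\mu$ and $\partial_\mu$. The barred operators act in the same way on the second factor.

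Let $c$ be the generic dimension of $\ker B$, and suppose that $c\ge1$. Let $\Pi(\Phi)$ be the orthogonal projection of $H_p$ onto $\ker B$. This is a bounded measurable matrix-valued function, and it has rank $c$ almost everywhere. Let $\Pi_j$ be its component in $\mathcal H_{j,j}$. The constant matrix $\Pi_0$ is the mean of $\Pi$, so it has trace $c$. Thus
$$\|\Pi_0\|^2\ge c^2/\rho_p\qquad\text{and}\qquad\|\Pi_j\|^2\le\|\Pi\|^2=c\quad\text{for all }j.\tag{2.5.2}$$

We have $B\Pi=0$ and $g_\mu=a_\mu^*+\bar a_\mu$. Pairing this equation with the polynomials in $\mathcal H_{j+1,j}$ gives
$$\sum_\mu B_\mu a_\mu^*\,\Pi_j=-\sum_\mu B_\mu\bar a_\mu\,\Pi_{j+1}.$$
Apply Lemma 2.4 to each column. The squared norm of the left side is at least $A_j\|\Pi_j\|^2$, where $A_j=(n+p)\Lambda-\tau_j$.

In orthonormal monomial bases, the transpose of the operator on the right side is $\sum B_\mu^{\mathrm T}\bar a_\mu^*$. By Observation 1.3, this is, up to sign, the operator of Lemma 2.4 for the pair $(r,p)$ and the degree $j$. So the square of its operator norm is at most $A_j'=(n+r)\Lambda+\tau_j$. We conclude that
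$$A_j\|\Pi_j\|^2\le A_j'\|\Pi_{j+1}\|^2.\tag{2.5.3}$$

Put $\theta=\Lambda e-2\tau_0$, which is positive by (2.5.1). For $0\le j\le\theta/4$, we have $A_j-A_j'=\theta-4j\ge0$, and so
$$\log\frac{A_j}{A_j'}\ge\frac{A_j-A_j'}{A_j}\ge\frac{\theta-4j}{(n+p)\Lambda}.$$
The sum of the numbers $\theta-4j$ over these $j$ is at least $\int_0^{\theta/4}(\theta-4x)\,dx=\theta^2/8$. Iterate (2.5.3) and use (2.5.2) to obtain
$$\log\rho_p\ \ge\ \log\frac{\rho_p}c\ \ge\ \frac{\theta^2}{8(n+p)\Lambda}\ \ge\ \frac{\Lambda e^2-4\tau_0e}{8(n+p)} .$$
This contradicts (2.5.1). ∎

## Section 3. The elliptic examples.

**Data 3.1.** Let $E$ be a complex elliptic curve and $\mathcal A$ be a line bundle of degree $m=N+2n$ on $E$. Put $W=H^0(\mathcal A)$ and $\mathcal R=\operatorname{Sym}W$. Let $Z\subset\mathbb P^{m-1}$ be the closure of the union of the spans of $n-1$ points of $E$.

If $\mathcal M$ is a line bundle of degree $n$, then the multiplication
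$$H^0(\mathcal M)\otimes H^0(\mathcal A\otimes\mathcal M^{-1})\to W$$
gives an $n\times(N+n)$ matrix of linear forms. Let $I_{\mathcal M}$ be its ideal of maximal minors. Fix two such bundles $\mathcal M\not\cong\mathcal M'$, and put $I=I_{\mathcal M}\cap I_{\mathcal M'}$.

We use two published results.

**(3.2)** ([BH, §8]; see also [F].) The ring $\mathcal R/I_Z$ is Gorenstein of codimension $d+1$. Its minimal resolution has the form
$$0\to\mathcal R(-m)\to\mathcal R(-n-d+1)^{\beta_d}\to\dots\to\mathcal R(-n)^{\beta_1}\to\mathcal R .$$

**(3.3)** ([E, Thm. 6.4].) The maximal minors of a $1$-generic $n\times(N+n)$ matrix of linear forms generate an ideal of codimension $N+1$.

The matrices of Data 3.1 are $1$-generic because a product of non-zero sections is non-zero. Hence $\mathcal R/I_{\mathcal M}$ is resolved by the Eagon–Northcott complex, which has length $d$ and last twist $n+N$. These matrices have rank at most one on $E$, so $I_{\mathcal M}\subseteq I_Z$.

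We view a form of degree $n$ in $\mathcal R$ as a symmetric section $f(z_1,\dots,z_n)$ of $\mathcal A^{\boxtimes n}$ on $E^n$. If $s_1,\dots,s_n$ is a basis of $H^0(\mathcal M)$, then the minor $\det(s_it_j)$ becomes
$$\tfrac1{n!}\det\big(s_i(z_a)\big)\det\big(t_j(z_a)\big).\tag{3.4}$$
So every element of $[I_{\mathcal M}]_n$ vanishes when two of the $z_a$ agree. It also vanishes on the irreducible divisor
$$\Sigma_{\mathcal M}=\{z\in E^n\mid \mathcal O(z_1+\dots+z_n)\cong\mathcal M\}.$$

Determinantal descriptions of $I_Z$ such as the following one appear in [BH] and [F]. We include a proof.

**Lemma 3.5.** $I_{\mathcal M}+I_{\mathcal M'}=I_Z$.

*Proof.* By (3.2), $I_Z$ is generated in degree $n$. An Artinian reduction of $\mathcal R/I_Z$ has $d+1$ variables and socle degree $2n-2$. The symmetry of its Hilbert function gives
$$\dim[I_Z]_n=\binom{N+n+1}n-\binom{N+n-1}{n-2}=\binom{N+n}n+\binom{N+n-1}N .$$
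The space $[I_{\mathcal M'}]_n$ has dimension $\binom{N+n}n$ and vanishes on $\Sigma_{\mathcal M'}$. So it suffices to show that the restriction of $[I_{\mathcal M}]_n$ to $\Sigma_{\mathcal M'}$ has dimension at least $\binom{N+n-1}N$.

Let $s'\in H^0(\mathcal M')$ be general, with distinct zeros $z_1,\dots,z_n$. The first determinant in (3.4) is non-zero because $\mathcal M\not\cong\mathcal M'$. Put $V=H^0(\mathcal A\otimes\mathcal M^{-1})$. The sections in $V$ which vanish at the $z_a$ form the $N$-dimensional space $s'\cdot H^0(\mathcal A\otimes\mathcal M^{-1}\otimes\mathcal M'^{-1})$. The second determinants in (3.4) are the Plücker coordinates of this subspace. Up to signs and a common non-zero factor, they are therefore the maximal minors of the $(N+n)\times N$ matrix of multiplication by $s'$.

The entries of this matrix are linear forms in the $n$ coordinates of $s'$. The products $s't$ form a cone of dimension at most $N+n-1$ in $V$. Project $V$ from a vector outside this cone. The resulting $(N+n-1)\times N$ matrix has rank $N$ for every $s'\ne0$, so its maximal minors generate an ideal of the generic grade $n$. The Eagon–Northcott complex shows that these $\binom{N+n-1}N$ minors are linearly independent. They are linear combinations of the original minors. ∎

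**Lemma 3.6.** *If $n(p-r)>rN$, then $[\operatorname{Tor}^{\mathcal R}_{p+1}(\mathcal R/I,\mathbb C)]_{n+p}=0$.*

*Proof.* The ideal $I$ is zero in degrees below $n$. So the group in question is the space of Koszul cycles in $\bigwedge^pW\otimes[I]_n$. Such a cycle is a section $f(z_1,\dots,z_n;y_1,\dots,y_p)$ of $\mathcal A^{\boxtimes(n+p)}$ which is symmetric in $z$, is alternating in $y$, and satisfies
$$\sum_{a=0}^nf(z_0,\dots,\widehat{z_a},\dots,z_n;\ z_a,y_2,\dots,y_p)=0 .$$
Set $z_0=z_1$. The terms with $a\ge2$ vanish by (3.4), and the other two terms are equal. Thus $f$ vanishes on each of the $np$ divisors $z_a=y_b$. It also vanishes on the two divisors $z\in\Sigma_{\mathcal M}$ and $z\in\Sigma_{\mathcal M'}$. These $np+2$ irreducible divisors are distinct.

Suppose that $f(z;y)\neq0$ at some point. Use the group law to define a map $E\to E^{n+p}$ by
$$\xi\mapsto\big(z_1+(N+n)\xi,\dots,z_n+(N+n)\xi;\ \ y_1-n\xi,\dots,y_p-n\xi\big).$$
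Multiplication by an integer $k$ on $E$ has degree $k^2$. So $f$ pulls back to a non-zero section of a line bundle of degree $mn(N+n)^2+mpn^2$. Each divisor $z_a=y_b$ pulls back with degree $m^2$, and each of the other two with degree $n^2(N+n)^2$. It follows that
$$0\le mn(N+n)^2+mpn^2-npm^2-2n^2(N+n)^2=n(N+n)\big(rN-n(p-r)\big).$$
This contradicts the hypothesis. ∎

**Theorem 3.7.** *If $n(p-r)>rN$, then $v_p$ is injective for general $\Phi$.*

*Proof.* Lemma 3.5 gives an exact sequence
$$0\to\mathcal R/I\to\mathcal R/I_{\mathcal M}\oplus\mathcal R/I_{\mathcal M'}\to\mathcal R/I_Z\to0 .$$
Thus $\mathcal R/I$ has projective dimension at most $d$, and it is Cohen–Macaulay of codimension $d$. The long exact sequence shows that $\operatorname{Tor}_d(\mathcal R/I,\mathbb C)$ has dimension one in degree $m$ and is otherwise concentrated in degree $n+N$. The part in degree $n+N$ vanishes by Lemma 3.6 applied to the pair $(N,0)$. So $\mathcal R/I$ is Gorenstein, with last twist $m=2n+d-1$.

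Reduction modulo general linear forms gives an algebra $P/\operatorname{ann}\Phi$, with $\Phi\in D_{2n-1}$, which has the same graded Betti numbers. No non-zero form of degree $n-1$ kills $\Phi$, so the transposed map $v_0$ is surjective. Observation 1.4 and Lemma 3.6 now give $\ker v_p=0$. ∎

## Section 4. The main theorem.

We first estimate $\Lambda=\Lambda(n,N)$. The number
$$Q(n,N)=n\Lambda=\prod_{i=1}^N\Big(1+\frac{n-1}{n+i}\Big)$$
increases with $n$. If $3\le n\le N/2-1$, then
$$\frac{\Lambda(n+1,N)}{\Lambda(n,N)}=\frac{N+2n}{4n+2}\cdot\frac{N+2n+1}{N+n+1}\ \ge\ \Big(\frac{N+n+1}{N+n}\Big)^2 .$$
Also, $\Lambda(3,N)=(N+4)(N+5)/60$ and $\Lambda(4,N)=(N+5)(N+6)(N+7)/840$. Hence
$$\Lambda\ge\frac{(N+n)^2}{60}\ \text{ for }3\le n\le \frac N2,\qquad\Lambda\ge\frac{N(N+n)^2}{840}\ \text{ for }4\le n\le \frac N2.\tag{4.1}$$
We will also use the bounds
$$\rho_p\le2^N\binom{N+n}N\le\min\big\{2^{2N+n},\ (2n+2)^N\big\}.\tag{4.2}$$
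Finally, $e=p-r\ge1$ and $n+p\le e(n+d/2)$. So the criterion (2.5.1) follows from
$$\Lambda>\frac{d^2}{2n-1}+4(2n+d)\log\rho_p.\tag{4.3}$$

*Proof of Theorem 0.3.* By Observation 1.3, it suffices to prove that $v_p$ is injective. Case (d) is Theorem 3.7. In the other cases we may therefore assume that
$$ne\le rN\le N(N-1)/2 .$$

(a) Here $500\le n\le N(N-1)/2$, so $N\ge33$. By (4.2), $\log\rho_p\le2N\log N$. Hence $n$ times the right side of (4.3) is at most $d^2+4N^5\log N$, which is less than $N^6$. On the other hand, $Q(500,33)>1.9^{33}>33^6$, and for $N\geq33$,
$$\frac{Q(500,N+1)}{Q(500,N)}=1+\frac{499}{501+N}\ \ge\ 1+\frac7N\ \ge\ \Big(1+\frac1N\Big)^6 .$$
Thus $Q(n,N)\ge Q(500,N)>N^6$, and (4.3) holds.

(b) By (a), we may assume that $4\le n<500$. Since $N\ge6000$, (4.1) gives $\Lambda>7(N+n)^2$. By (4.2) and the inequality $4xy\le(x+y)^2$, the right side of (4.3) is at most
$$\tfrac17d^2+4(2n+N+1)(2N+n)\log2\ \le\ \tfrac17d^2+(3N+3n+1)^2\log2\ <\ 7(N+n)^2 .$$

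(c) Here $N\ge e\ge33$ and $n<N^2/66$. We claim that $\Lambda\ge(N+n)^2/60$. This is (4.1) if $n\le N/2$. If $n>N/2$, then every factor of $Q(n,N)$ is at least $1.3$. The function $1.3^N/N^6$ increases for $N\ge33$, and $1.3^{33}>(33^2/66)^3$. Thus
$$Q(n,N)\ge1.3^N>(N^2/66)^3>n^3>n(N+n)^2/60,$$
which proves the claim.

By (4.2), the right side of (2.5.1) is at most $(e/5+16\log2)(N+n)^2$. Since $e^2/60>e/5+16\log2$ for $e\ge33$, the criterion (2.5.1) holds. ∎

## Section 5. The minimal resolution.

We now cancel the vertical maps from $\mathbb G$, following the method of [EK1, §6] and [MR].

**Definition 5.1.** Let $T=\Bbbk[\{t_M\}]$ and $\widetilde\Phi=\sum t_MM^*$, where $M$ runs over the monomials of degree $2n-1$. Form the maps $v_p$ for $\widetilde\Phi$. For $0\le p\le N$, choose a non-singular square submatrix of $v_p$ of the largest possible size. Let $\delta\in T$ be the product of the determinants of these submatrices, and put $R=T_\delta\otimes P$.

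Let $\sigma_p\colon R\otimes K_p\to R\otimes L_p$ be the inverse of the chosen submatrix, extended by zeros. Put $\sigma_p=0$ for all other $p$. Then $\sigma v\sigma=\sigma$ and $v\sigma v=v$, so $\pi=1-\sigma v$ and $\pi'=1-v\sigma$ are projections. The modules
$$X_p=\operatorname{im}\pi_p=\ker v_p\qquad\text{and}\qquad C_p=\operatorname{im}\pi_p'\cong\operatorname{coker}v_p$$
are free over $R$, with bases indexed by the unchosen columns and the unchosen rows. Define $\widetilde{\mathbb F}$ by
$$\widetilde F_i=X_{i-1}\oplus C_i,\qquad\partial(\ell,w)=\big(h\ell+\pi h\sigma h'w,\ -\pi'h'w\big).$$

**Theorem 5.2.** *The following statements hold.*

(1) *The algebra $R/\operatorname{ann}\widetilde\Phi$ is free over $T_\delta$, and $\widetilde{\mathbb F}$ resolves it by free $R$-modules.*

(2) *If $\Phi\in D_{2n-1}$ and $\delta(\Phi)\neq0$, then the specialization $t_M\mapsto\Phi(M)$ carries $\widetilde{\mathbb F}$ to the minimal homogeneous resolution of $P/\operatorname{ann}\Phi$.*

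(3) *If $p>r$ satisfy one of the conditions of Theorem 0.3, then $X_p=C_r=0$, and $X_r$ and $C_p$ both have rank $b_p$.*

*Proof.* Theorem 0.3(d), with $r=0$, shows that $v_0$ is surjective over $T_\delta$. So Observation 1.4 applies to $\widetilde\Phi$ and to each specialization in (2).

Let $\mathbb E$ be the subcomplex of $\mathbb G$ with $E_i=\operatorname{im}\sigma_{i-1}\oplus\partial(\operatorname{im}\sigma_i)$. The map $v_i$ carries $\operatorname{im}\sigma_i$ isomorphically onto $\operatorname{im}v_i$. Hence $\mathbb E$ is split exact and $G_i=\widetilde F_i\oplus E_i$.

Modulo $\mathbb E$, we have $(\sigma w,0)\equiv0$ and $(0,v\sigma w)\equiv(-h\sigma w,0)$ for all $w$. So, for $(\ell,w)\in\widetilde F_i$, the differential of $\mathbb G$ is
$$(h\ell,-h'w)=(h\ell,\ -\pi'h'w-v\sigma h'w)\equiv(h\ell+\pi h\sigma h'w,\ -\pi'h'w).$$
Thus $\widetilde{\mathbb F}\cong\mathbb G/\mathbb E$, and this isomorphism is compatible with specialization. Every term of the differential contains $h$ or $h'$, so the specialized resolution is minimal. This proves (1) and (2). Assertion (3) is Theorem 0.3. ∎

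Every $\Phi$ at which all of the $v_p$ have their generic ranks satisfies $\delta(\Phi)\ne0$ for some choice of submatrices.

*Proof of Theorem 0.4.* If $p>r$, then $r(d-1)\le\binom{d-1}2$. So each hypothesis of Theorem 0.4 places every pair $p>r$ under Theorem 0.3. Apply Theorem 5.2, and read the degrees from Data 1.1. ∎

**Example 5.3.** Take $d=6$ and $n=11$. The general Gorenstein algebra of embedding dimension $6$ and socle degree $21$ has minimal resolution
$$0\to P(-27)\to P(-16)^{1365}\to P(-15)^{4004}\to\begin{matrix}P(-13)^{2640}\\\oplus\\P(-14)^{2640}\end{matrix}\to P(-12)^{4004}\to P(-11)^{1365}\to P .$$

## References

[BKNPW] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, and R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982.

[Bo] M. Boij, *Betti numbers of compressed level algebras*, J. Pure Appl. Algebra **134** (1999), 111–131.

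[BDDR] M. Boij, E. De Negri, A. De Stefani, and M. E. Rossi, *On the rate of generic Gorenstein $K$-algebras*, arXiv:2304.14842.

[BH] H.-C. v. Bothmer and K. Hulek, *Geometric syzygies of elliptic normal curves and their secant varieties*, Manuscripta Math. **113** (2004), 35–68.

[BE] D. Buchsbaum and D. Eisenbud, *Generic free resolutions and a family of generically perfect ideals*, Adv. Math. **18** (1975), 245–301.

[CLM] C. Ciliberto, A. Lopez, and R. Miranda, *Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds*, Invent. Math. **114** (1993), 641–667.

[E] D. Eisenbud, *The geometry of syzygies*, Graduate Texts in Math. 229, Springer, 2005.

[EK1] S. El Khoury and A. R. Kustin, *Artinian Gorenstein algebras with linear resolutions*, J. Algebra **420** (2014), 402–474; arXiv:1306.2523.

[EK2] S. El Khoury and A. R. Kustin, *The explicit minimal resolution constructed from a Macaulay inverse system*, arXiv:1408.6717.

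[EK3] S. El Khoury and A. R. Kustin, *The structure of Gorenstein-linear resolutions of Artinian algebras*, arXiv:1408.6733.

[F] T. Fisher, *Pfaffian presentations of elliptic normal curves*, Trans. Amer. Math. Soc. **362** (2010), 2525–2540.

[HT] U. Haagerup and S. Thorbjørnsen, *Random matrices and K-theory for exact C\*-algebras*, Doc. Math. **4** (1999), 341–450.

[HS] A. Hirschowitz and C. Simpson, *La résolution minimale de l'idéal d'un arrangement général d'un grand nombre de points dans $\mathbb P^n$*, Invent. Math. **126** (1996), 467–503.

[K] M. Kunte, *Gorenstein modules of finite length*, arXiv:0807.2956.

[LO] J. M. Landsberg and G. Ottaviani, *Equations for secant varieties of Veronese and other varieties*, Ann. Mat. Pura Appl. **192** (2013), 569–606.

[MM] J. Migliore and R. M. Miró-Roig, *On the minimal free resolution of $n+1$ generic forms*, arXiv:math/0109179.

[MR] C. Miller and H. Rahmati, *Free resolutions of Artinian compressed algebras*, J. Algebra **497** (2018), 270–301.

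[V1] C. Voisin, *Green's generic syzygy conjecture for curves of even genus lying on a K3 surface*, J. Eur. Math. Soc. **4** (2002), 363–404.

[V2] C. Voisin, *Green's canonical syzygy conjecture for generic curves of odd genus*, Compos. Math. **141** (2005), 1163–1190.
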